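\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,latexsym,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corr}[theorem]{Corollary}

\def\P{{\bf P}}
\def\E{{\bf E}}

\begin{document}

\title{Epidemics on random graphs with tunable clustering:\\ a short proof of the branching process limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent In this paper, a short proof is given of the theorem of
Britton, Deijfen, Lager\aa s and Lindholm that the final size of a
Reed-Frost epidemic on a random intersection graph converges in
distribution to the total progeny of a branching process. The epidemic
is restarted once, after it has run through the groups of the initial
infectives. This gives exact bounds on its generating function in terms
of generating functions of the same kind. It follows that the limiting
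error $\delta$ of the approximation satisfies $\delta\leq s\delta$ with
$s<1$, and hence vanishes. No coupling and no approximation of the graph
by a tree is needed.
\end{abstract}

\section{Introduction}

The subject of this paper is the final size of a Reed-Frost epidemic in
a population made up of small overlapping groups. Individuals join
groups at random, and two individuals are neighbors if they have a group
in common. Each infective gets one chance to infect each susceptible
neighbor, and is then removed. The network obtained in this way is a
random intersection graph. Like real social networks it contains many
triangles, so the successive generations of infectives do not behave as
a single-type branching process.

Britton et al.\ (2008) showed that such a process nevertheless describes
the final size, provided that everybody infected in an outbreak within a
group is counted as a child of the individual who started that outbreak.
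This way of counting is familiar from the household model of Ball et
al.\ (1997). Their proof shows that the bipartite graph of individuals
and groups is a tree up to a distance of order $\log n$ from the index
case, where $n$ is the population size. It then embeds a branching
process in this tree, and treats extinction and explosion separately,
using martingale limits to control the growth.

Other routes are now available, in more general models. Ball et al.\
(2014) couple the epidemic with a branching process up to the time when
a new group meets an earlier one. Bloznelis and Leskel\"a (2023) bound
component sizes by means of exploration algorithms. The theorem can also
be deduced from the local convergence of the graph to a tree of cliques;
see Kurauskas (2015) and, for a related model, van der Hofstad et al.\
(2021). In each case the main task is to follow the graph through
arbitrarily many steps and to match what is found with a random tree.

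The aim of the present paper is to prove the theorem by taking one step
only. We let the infection run through the groups of the initial
infectives, and then delete these groups, the initial infectives, and
the members who escaped. What is left is exactly an epidemic of the
original type, with a new set of initial infectives. The chance that the
deleted members are never encountered again is not estimated. It has an
explicit form, which is absorbed into a second argument of the
generating function. The resulting recursion is a contraction, and the
theorem follows for all parameter values at once.

Several of the ingredients have a history. Removing a vertex to obtain a
fixed point equation is the idea of the cavity method; see Aldous and
Bandyopadhyay (2005) for recursions of this kind and their analysis by
contraction. Newman (2003) used generating function equations
heuristically for networks with groups. Discarding individuals and groups
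to bound a component from below is a standard device, applied to the
present graph by Lager\aa s and Lindholm (2008). For the
Erd\H{o}s-R\'enyi graph, R\'ath (2018) obtains component sizes from a
different exact formula for a generating function. What appears to be
new here is the two-sided recursion in Lemma \ref{restart} and the proof
based on it.

Section 2 defines the graph. In Section 3, the epidemic and the
branching process are described and the theorem is stated and proved.
Some comments on the method are collected in Section 4.

\section{Random intersection graphs}

Take $n$ individuals and $m$ groups, and let each individual be a member
of each group with probability $r$, all $nm$ memberships being
independent. Joining every two individuals who belong to a common group
gives the random intersection graph $\mathcal{G}_{n,m,r}$ of Singer
(1995) and Karo\'nski et al.\ (1999). We fix $\beta,\gamma>0$ and write
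$\mathcal{G}^{(n)}$ for the graph with $m=\lfloor\beta n\rfloor$ and
$r=\gamma/n$. Its mean degree tends to $\beta\gamma^2$ and its
clustering to $(1+\beta\gamma)^{-1}$; see Deijfen and Kets (2009). These
two facts motivate the model but will not be used.

Since individuals and groups are going to be deleted, it is convenient
to let $n$, $m$ and $r$ vary freely, subject only to
\begin{equation}\label{regime}
r\to0,\qquad nr\to\gamma,\qquad mr\to\beta\gamma.
\end{equation}
This covers $\mathcal{G}^{(n)}$, and it remains true if fixed numbers
are subtracted from $n$ and $m$.

\section{The epidemic and its limiting branching process}

Fix $p\in[0,1]$. At time 0, the individuals in a given set $S$ are
infective and all others are susceptible. In each time step, every
infective transmits the disease to each susceptible neighbor
independently with probability $p$, and is then removed. No edge is
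tried more than once, so the final outcome has the usual description in
terms of percolation. Declare each pair of individuals \emph{open} with
probability $p$, independently of other pairs and of the memberships.
Then the set $\mathcal{E}$ of ultimately infected individuals may be
taken to consist of $S$ and everybody joined to $S$ by a path of open
edges of the graph. We write $E^{(n)}=|\mathcal{E}|$ when the graph is
$\mathcal{G}^{(n)}$ and $|S|=1$.

Next consider an isolated group with one infective and $k$ susceptibles.
Let $F_k$ be the distribution of the number of these susceptibles who
are ultimately infected,\footnote{The infective who starts the outbreak
is counted neither in $k$ nor in the outbreak, as in Ball et al.\
(2014). The definition of $F_k$ in Britton et al.\ (2008) has to be read
in this way, as the case $p=0$ shows.} and let $h_k$ be its generating
function. Define
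$$
R\sim\sum_{k=0}^\infty e^{-\gamma}\frac{\gamma^k}{k!}F_k
\qquad\mbox{and}\qquad
f(z)=\exp\left\{\beta\gamma\left(\E[z^R]-1\right)\right\}.
$$
Let $E\in\{1,2,\ldots,\infty\}$ be the total progeny, ancestor included,
of a branching process with one ancestor and offspring generating
function $f$. The following is Theorem 3.1 of Britton et al.\ (2008).

\begin{theorem}\label{main}
For all $\beta,\gamma>0$ and $p\in[0,1]$, the final size $E^{(n)}$
converges in distribution to $E$ as $n\to\infty$. That is,
$\P(E^{(n)}=k)\to\P(E=k)$ for every finite $k$.
\end{theorem}

The extinction probability $\rho=\P(E<\infty)$ is the smallest root of
$f(\rho)=\rho$ in $[0,1]$. Since $f(0)>0$, it is less than 1 precisely
when $f'(1)>1$; see Athreya and Ney (1972). The threshold result of
Britton et al.\ is therefore an immediate consequence.

\begin{corr}
Let $R_0=\beta\gamma\E[R]$ and $\pi=1-\rho$. Then
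\begin{itemize}
\item[\rm{(a)}] $\lim_{k\to\infty}\lim_{n\to\infty}\P(E^{(n)}>k)=\pi$;
\item[\rm{(b)}] $\pi$ is positive exactly when $R_0>1$.
\end{itemize}
\end{corr}

The proof of the theorem rests on two lemmas, for which we need some
notation. Fix $s\in(0,1)$. For an epidemic on $\mathcal{G}_{n,m,r}$ with
$|S|=j$, let $H$ be the number of groups that have a member in
$\mathcal{E}$, and put
$$
u_{n,m}(j,t)=\E\left[s^{|\mathcal{E}|}\,t^H\right],\qquad 0\leq t\leq1.
$$
In particular, $u_{n,m}(0,t)=1$. Call a group \emph{primary} if it has a
member in $S$, and let $D$ be the number of primary groups. Their
members outside $S$ are divided into two sets. The set $K$ consists of
those joined to $S$ by a path of open edges, each lying inside some
primary group, and the set $B$ consists of the rest.

\begin{lemma}\label{restart}
With $n'=n-j-|B|$ and $m'=m-D$, we have
$$
s^j\,\E\left[t^D\,u_{n',m'}\big(|K|,\,t(1-r)^{|B|}\big)\right]
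\;\leq\; u_{n,m}(j,t)\;\leq\;
s^j\,\E\left[u_{n',m'}\big(|K|,1\big)\right].
$$
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{restart}} Condition on which groups
are primary, on their members, and on the states of the pairs inside
them. This determines $D$, $K$ and $B$. The memberships of individuals
outside $S$ in the other groups, and the states of the other pairs, are
still independent with their original distributions.

Delete $S$, $B$ and the primary groups. The remaining individuals and
groups generate a copy of $\mathcal{G}_{n',m',r}$. Start an epidemic
from $K$ on this graph, and let $\mathcal{E}'$ and $H'$ be its versions
of $\mathcal{E}$ and $H$. The only remaining pairs whose states have
been revealed lie within $K$, and these have no effect on
$\mathcal{E}'$. Hence, for every $x\in[0,1]$, the conditional mean of
$s^{|\mathcal{E}'|}x^{H'}$ is $u_{n',m'}(|K|,x)$. The upper bound
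follows, since $\mathcal{E}\supseteq S\cup\mathcal{E}'$ and $t\leq1$.

For the lower bound, let $A$ be the event that nobody in $B$ belongs to
any of the $H'$ remaining groups that meet $\mathcal{E}'$. These
memberships have not been used so far. Given also the restarted
epidemic, $A$ therefore has probability $(1-r)^{|B|H'}$. On $A$, no open
edge leaves $S\cup\mathcal{E}'$. Indeed, consider an open edge $vw$ with
$v\in S\cup\mathcal{E}'$, and a group containing both $v$ and $w$. If
the group is primary, then $v\in S\cup K$, and so $w\in S\cup K$. If it
is not, then $v\in\mathcal{E}'$ and $w\notin S\cup B$, and so
$w\in\mathcal{E}'$. On $A$ we thus have $|\mathcal{E}|=j+|\mathcal{E}'|$
and $H=D+H'$, whence
$$
u_{n,m}(j,t)\geq\E\left[s^{j+|\mathcal{E}'|}\,t^{D+H'}(1-r)^{|B|H'}\right].
$$
Taking $x=t(1-r)^{|B|}$ above gives the lower bound.\hfill$\Box$\medskip

\begin{lemma}\label{first}
Under {\rm(\ref{regime})}, we have $\E[z^{|K|}]\to f(z)^j$ for fixed
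$j\geq1$ and $z\in[0,1]$.
\end{lemma}

\noindent\textbf{Proof of Lemma \ref{first}} The groups are primary
independently, with probability $q=1-(1-r)^j$. Given $D$, the numbers
$N_1,\ldots,N_D$ of members that the primary groups have outside $S$ are
independent copies of a Binomial$(n-j,r)$ variable $N$. The probability
that some group has two members in $S$, or that some individual outside
$S$ is in two primary groups, is at most $m(jr)^2+n(mqr)^2\to0$. When
neither happens, the primary groups have one initial infective each and
are disjoint outside $S$. Given the memberships, $|K|$ is then a sum of
independent variables with distributions $F_{N_1},\ldots,F_{N_D}$. Hence
$$
\E[z^{|K|}]=\E\bigg[\prod_{i=1}^Dh_{N_i}(z)\bigg]+o(1)
=\big(1-q+q\,\E[h_N(z)]\big)^m+o(1).
$$
Here $mq\to j\beta\gamma$, and $\E[h_N(z)]\to\E[z^R]$ because $N$ is
asymptotically Poisson$(\gamma)$. The limit is therefore
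$f(z)^j$.\hfill$\Box$\medskip

\noindent\textbf{Proof of Theorem \ref{main}} Let $\phi=\E[s^E]$, where
$s^\infty=0$. Conditioning on the number of children of the ancestor
gives $\phi=sf(\phi)$. Define
$$
\delta=\sup\,\limsup\,\big|u_{n,m}(j,t)-\phi^j\big|\;\in[0,1],
$$
where the supremum is over all fixed $j\geq0$ and all sequences
$(n,m,r,t)$ that satisfy (\ref{regime}) and $t\to1$. The value $j=0$
contributes nothing, so take $j\geq1$ and any such sequence.

For each fixed value of $(D,|B|,|K|)$, the parameters in the two bounds
of Lemma \ref{restart} again form sequences of this kind, and $t^D\to1$.
The quantities inside the two expectations thus differ from $\phi^{|K|}$
by at most $\delta+o(1)$. These quantities lie in $[0,1]$. Moreover,
$(D,|B|,|K|)$ is tight, since $\E[D]\leq jmr$ and
$\E[|B|+|K|]\leq nr\E[D]$ are bounded, so only finitely many of its
values matter, up to an arbitrarily small probability. Consequently
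$$
\limsup\,\big|u_{n,m}(j,t)-s^j\,\E[\phi^{|K|}]\big|\leq s^j\delta\leq s\delta.
$$
By Lemma \ref{first}, $s^j\E[\phi^{|K|}]\to(sf(\phi))^j=\phi^j$. Taking
the supremum, we get $\delta\leq s\delta$, and so $\delta=0$.

The case $j=t=1$ says that $\E[s^{E^{(n)}}]\to\E[s^E]$, and $s\in(0,1)$
was arbitrary. By the continuity theorem (Feller 1968: Section XI.6), if
probability generating functions converge at every point of $(0,1)$,
then their coefficients converge to those of the limit, whether or not
the latter sum to 1. This completes the proof.\hfill$\Box$

\section{Discussion}

The argument above looks at the structure of the graph only inside the
groups of the initial infectives, and the only overlap that it has to
estimate is the one in Lemma \ref{first}. In a proof by coupling or by
local convergence, one must also show that later steps do not return to
individuals and groups met earlier. Here that work is done by the exact
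factor $(1-r)^{|B|H'}$, which merely moves $t$ slightly away from 1.
Explosion needs no separate treatment either, since large outbreaks
receive little weight when $s<1$.

Because $\delta=0$ covers every $j$, the proof also shows that the final
size with $j$ initial infectives converges in distribution to a sum of
$j$ independent copies of $E$, for any parameters satisfying
(\ref{regime}). Like Theorem \ref{main} itself, it does not say how
large a large outbreak is. That question requires further arguments, for
which we refer to Ball et al.\ (2014) and Bloznelis and Leskel\"a
(2023).

\section*{References}

\noindent Aldous, D. and Bandyopadhyay, A. (2005): A survey of max-type
recursive distributional equations, \emph{Annals of Applied Probability}
\textbf{15}, 1047--1110.\medskip

\noindent Athreya, K.\ B.\ and Ney, P.\ E.\ (1972): \emph{Branching
processes}, Springer.\medskip

\noindent Ball, F., Mollison, D. and Scalia-Tomba, G. (1997): Epidemics
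with two levels of mixing, \emph{Annals of Applied Probability}
\textbf{7}, 46--89.\medskip

\noindent Ball, F., Sirl, D. and Trapman, P. (2014): Epidemics on random
intersection graphs, \emph{Annals of Applied Probability} \textbf{24},
1081--1128.\medskip

\noindent Bloznelis, M. and Leskel\"a, L. (2023): Clustering and
percolation on superpositions of Bernoulli random graphs, \emph{Random
Structures $\&$ Algorithms} \textbf{63}, 283--342.\medskip

\noindent Britton, T., Deijfen, M., Lager\aa s, A.\ N.\ and Lindholm, M.
(2008): Epidemics on random graphs with tunable clustering,
\emph{Journal of Applied Probability} \textbf{45}, 743--756. Numbering
and definitions are quoted from the 2007 preprint,
arXiv:0708.3939.\medskip

\noindent Deijfen, M. and Kets, W. (2009): Random intersection graphs
with tunable degree distribution and clustering, \emph{Probability in
the Engineering and Informational Sciences} \textbf{23},
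661--674.\medskip

\noindent Feller, W. (1968): \emph{An introduction to probability theory
and its applications}, Volume I, third edition, Wiley.\medskip

\noindent van der Hofstad, R., Komj\'athy, J. and Vadon, V. (2021):
Random intersection graphs with communities, \emph{Advances in Applied
Probability} \textbf{53}, 1061--1089.\medskip

\noindent Karo\'nski, M., Scheinerman, E. and Singer-Cohen, K. (1999):
On random intersection graphs: the subgraph problem, \emph{Combinatorics,
Probability $\&$ Computing} \textbf{8}, 131--159.\medskip

\noindent Kurauskas, V. (2015): On local weak limit and subgraph counts
for sparse random graphs, arXiv:1504.08103.\medskip

\noindent Lager\aa s, A.\ N.\ and Lindholm, M. (2008): A note on the
component structure in random intersection graphs with tunable
clustering, \emph{Electronic Journal of Combinatorics} \textbf{15},
N10.\medskip

\noindent Newman, M. (2003): Properties of highly clustered networks,
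\emph{Physical Review E} \textbf{68}, 026121.\medskip

\noindent R\'ath, B. (2018): A moment-generating formula for
Erd\H{o}s-R\'enyi component sizes, \emph{Electronic Communications in
Probability} \textbf{23}; arXiv:1707.05169.\medskip

\noindent Singer, K. (1995): \emph{Random intersection graphs}, PhD
thesis, Johns Hopkins University.

\end{document}
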